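\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\II}{\mathbb I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ev}{Ev}
\newcommand{\av}[1]{\big[\!\big[\,#1\,\big]\!\big]_t}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\title{\bf Heat Kernel Asymptotics\\ Modulo Derivatives of the Curvature}
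\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Laplace type operators on arbitrary vector bundles over arbitrary
Riemannian and pseudo-Riemannian manifolds. We prove that, up to terms
containing a covariant derivative of the curvature or of the potential, all
heat kernel coefficients are generated by applying the exponential of one
explicit second-order operator on the orthogonal group to the
$\hat A$-function. This removes both the symmetry hypothesis and the holonomy
algebra from Avramidi's generating function. The result is exact on locally
symmetric spaces of every signature, and in general its error in the heat trace
coefficients is quadratic in the derivatives of the curvature. We also show
that evaluation on Riemannian symmetric spaces does not determine an invariant
modulo derivatives, and that a closed Riemannian manifold on which the formula
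is exact for functions and vector fields is locally symmetric.
\end{abstract}

%=================================================================
\section{Introduction}

Much of spectral geometry, index theory and quantum field theory in curved
space rests on the short-time expansion
\begin{equation}
U^{\rm diag}(t)\sim(4\pi t)^{-n/2}\sum_{k=0}^\infty t^ka_k
\label{expansion}
\end{equation}
of the heat kernel diagonal (see the books \cite{gilkey95,bgv,avramidi00} and
the review \cite{vassilevich}). The coefficients $a_k$ are universal
polynomials in the curvature and its covariant derivatives. Only the first few
have been written out in this form \cite{gilkey75,avramidi00,vandeven}. The
formulas of Polterovich \cite{polterovich} and Weingart \cite{weingart} hold
for all $k$, but they are expressed through powers of the Laplacian and of the
distance function, and do not display the curvature.

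One therefore tries to sum natural classes of terms to all orders. The most
basic class consists of the terms without derivatives. For an Abelian field in
flat space their sum is Schwinger's determinant \cite{schwinger}, whose role
for non-constant fields is studied in \cite{navarro,franchino}. In curved
space the powers of the scalar curvature sum to $\exp(tR/6)$, as conjectured by
Parker and Toms and proved by Jack and Parker \cite{jack}. The full Riemann
tensor was included by Avramidi, for functions \cite{avramidi96} and then for
homogeneous bundles \cite{avramidi07}, when the manifold is a Riemannian
symmetric space. Put
\begin{equation}
\hat A(\omega)=\det\left(\frac{\sinh(\omega/2)}{\omega/2}\right)^{-1/2}.
\label{Ahat}
\end{equation}
As a statement about the coefficients, the main theorem of \cite{avramidi07}
reads
\begin{equation}
\sum_k t^ka_k=\hat A(2t\mathcal B)\,
e^{t\left(\frac18R+\frac16R_H-\mathcal R^2\right)}
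\left\langle\cosh\mathcal R(\eta)\,
\frac{\hat A(D(\eta))}{\hat A(\ad\eta)}\right\rangle_t .
\label{old}
\end{equation}
Here the brackets are a Gaussian average over the holonomy algebra, $D$ and
$\mathcal R$ are its representations on the tangent space and on the fiber,
$\mathcal R^2$ is the Casimir operator, $R_H$ is the scalar curvature of the
holonomy group, and $\mathcal B$ is an Abelian field on the flat factor. For
spaces of non-compact type a formula of this kind holds for all $t>0$, as a
case of Bismut's theorem on orbital integrals \cite[Theorem 6.1.1]{bismut};
see also \cite{shen}.

Two things prevent one from reading (\ref{old}) as the derivative-free part of
the universal polynomials $a_k$. First, its ingredients are defined only on
symmetric spaces and are not polynomial in the curvature. For instance, $R_H$
is homogeneous of degree one, vanishes on $S^2\times\RR$, and does not vanish
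on $S^3$. Second, a curvature polynomial can vanish on all Riemannian
symmetric spaces without being a sum of terms with derivatives
(Proposition~\ref{vogel}).

The aim of this paper is to find the derivative-free part with no assumption
on the geometry. Let $\Omega$ be the curvature of the bundle, $Q$ the
potential, and $X_{ab}$ the standard left-invariant vector fields on $SO(n)$.
Our main result, Theorem~\ref{main}, is that on every manifold
\begin{equation}
\sum_k t^ka_k\;\equiv\;
e^{t\left(\frac18R+Q\right)}
\exp\left\{t\left(\tfrac14R_{abcd}X_{ab}X_{cd}+\Omega_{ab}X_{ab}\right)\right\}
\hat A(\log h)\Big|_{h=1},
\label{new}
\end{equation}
where $\equiv$ means equality up to universal terms, each of which contains a
covariant derivative of the Riemann tensor, of $\Omega$ or of $Q$. We prove a
corresponding formula for the whole heat semigroup (Theorem~\ref{semigroup}),
bound the error in the heat trace coefficients (Theorem~\ref{trace}), and
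expand (\ref{new}) as an explicit sum over permutations (Theorem~\ref{perm}).
Theorem~\ref{converse} shows that the remainder cannot be omitted.

The integration over the curvature group in Section 3 follows the idea of
\cite{avramidi96,avramidi07}, and is related to the frame bundle method of
Berline and Vergne \cite{bgv}. We carry it out over an arbitrary commutative
algebra by means of the Wheeling Theorem of Bar-Natan, Le and Thurston
\cite{blt}, which Hitchin and Sawon \cite{hitchin} applied to the curvature of
hyperk\"ahler manifolds. The return to general manifolds adapts Bar-Natan's
reduction of trivalent diagrams to chord diagrams \cite{barnatan}. Biswas and
Gammelgaard \cite{biswas} showed that the curvature of a symmetric space
satisfies the four-term relation on which that reduction is based.

%=================================================================
\section{Geometry Modulo Derivatives}

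\subsection{Local Invariants}

Let $(M,g)$ be a Riemannian manifold of dimension $n$, let $\cV$ be a vector
bundle with a connection, and let $Q$ be an endomorphism of $\cV$. We use
orthonormal frames, write all indices down, and sum over repeated ones. The
Riemann tensor $\Rm$, the Ricci tensor $\Ric$, the scalar curvature $R$ and the
bundle curvature $\Omega$ are given by
\[
[\nabla_a,\nabla_b]v_c=R_{cdab}v_d,\qquad R_{ab}=R_{cacb},\qquad R=R_{aa},
\qquad[\nabla_a,\nabla_b]\varphi=\Omega_{ab}\varphi .
\]
We put $\Delta=\nabla_a\nabla_a$. The expansion (\ref{expansion}) refers to the
kernel of $\exp t(\Delta+Q)$.

A \emph{monomial} is a complete contraction of factors $\nabla^j\Rm$,
$\nabla^j\Omega$, $\nabla^jQ$ and, possibly, of copies of an auxiliary vector
$\xi$. The endomorphisms are multiplied in a prescribed order, and no fiber
traces are taken. An \emph{invariant} is a finite linear combination of
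monomials, with real coefficients independent of $n$ and of $\cV$. Two
invariants are identified if they agree on all manifolds and bundles. A
curvature or potential factor with $j$ derivatives has weight $j+2$. By
scaling, every identity splits into identities of fixed weight. The
coefficient $a_k$ is an invariant of weight $2k$ \cite{gilkey95}.

A \emph{derivative term} is a monomial in which at least one factor is
differentiated. We write $\Pi\equiv\Pi'$ if $\Pi-\Pi'$ is a linear combination
of derivative terms. We use the same sign for tensors with free indices and,
coefficient by coefficient, for formal series in $t$. Congruences are
preserved by multiplication and contraction. Because derivatives do not
commute, a non-zero polynomial in the undifferentiated curvature may be
congruent to zero. For an antisymmetric matrix $Z$ put
\[
(Z\cdot\Rm)_{abcd}=Z_{ae}R_{ebcd}+Z_{be}R_{aecd}+Z_{ce}R_{abed}+Z_{de}R_{abce}.
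\]

\begin{proposition}\label{ricci}
We have
\begin{equation}
[\Omega_{ab},Q]\equiv0,\qquad
[\Omega_{ab},\Omega_{cd}]\equiv\Omega_{ce}R_{edab}-R_{ceab}\Omega_{ed}.
\label{comm}
\end{equation}
Moreover, $Z\cdot\Rm\equiv0$ both for $Z_{ab}=R_{abfg}$ and for
$Z_{ab}=\Omega_{ab}$.
\end{proposition}

\begin{proof}
The first three statements are the Ricci identities for a commutator of
derivatives acting on $Q$, $\Omega$ and $\Rm$. For the last one, add the second
congruence in (\ref{comm}) to the same congruence with the pairs $ab$ and $cd$
interchanged.
\end{proof}

\subsection{Formal Normal Coordinates}\label{formal}

Let $\KK$ be a commutative $\RR$-algebra, possibly with nilpotent elements, and
let $\UU$ be an associative $\KK$-algebra with unit $\II$. By \emph{formal data}
we mean a symmetric matrix $g_{ab}\in\KK[[y_1,\dots,y_n]]$ and a connection form
with components $\cA_a\in\UU[[y_1,\dots,y_n]]$ such that
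\begin{equation}
g_{ab}y_b=y_a,\qquad \cA_ay_a=0 .
\label{normal}
\end{equation}
Sections are elements of $\UU[[y]]$, on which $\cA$ acts by left
multiplication. The conditions (\ref{normal}) describe normal coordinates and
the radial gauge.

These conditions are linear. So the Taylor coefficients depend linearly on
free parameters, which lie in $\KK$ for the metric and in $\UU$ for the
connection. The value of an invariant at the origin is a polynomial in these
parameters, non-commutative in those of the second kind. The same is true of
the covariant derivatives at the origin of a given section. Any finite set of
real, respectively real matrix, values of the parameters occurs on some closed
manifold, and a non-commutative polynomial that vanishes on matrices of all
sizes is zero. Therefore \emph{a polynomial identity between such quantities
that holds on all closed Riemannian manifolds holds for all formal data.} With
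$\KK=\CC$ this covers metrics of any signature, for which $a_k$ means the
Hadamard--DeWitt coefficient given by the same invariant.

\subsection{Curvature Algebras over a Commutative Algebra}

A \emph{model} over $\KK$ consists of antisymmetric $n\times n$ matrices
$D_i=(D_{iab})$ and a totally antisymmetric tensor $F_{ijk}$, where
$1\le i,j,k\le m$, with entries in $\KK$ and such that
\begin{align}
[D_i,D_j]_{ab}-F_{ijk}D_{kab}&=0,\label{J1}\\
F_{ijl}F_{lkr}+F_{jkl}F_{lir}+F_{kil}F_{ljr}&=0,\label{J2}\\
D_{iab}D_{icd}+D_{ibc}D_{iad}+D_{ica}D_{ibd}&=0.\label{J3}
\end{align}
Let $\fp$ and $\fh$ be the free $\KK$-modules with bases $P_a$ and $L_i$. On
$\fg=\fp\oplus\fh$ put
\begin{equation}
[P_a,P_b]=-D_{iab}L_i,\qquad[L_i,P_b]=D_{iab}P_a,\qquad[L_i,L_j]=F_{ijk}L_k .
\label{bracket}
\end{equation}
The structure constants are totally antisymmetric, and (\ref{J1})--(\ref{J3})
are the components of the Jacobi identity. For $\eta=\eta_iL_i$ we write
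$D(\eta)=\eta_iD_i$. A Riemannian symmetric space gives a model over $\CC$ with
$R_{abcd}=D_{iab}D_{icd}$. In it $\fh$ and $\fg$ are the complexified holonomy
and curvature algebras of \cite{avramidi07}, taken in orthonormal bases.

Given a model, let $\UU=U(\fh)$ be the enveloping algebra and let $y=y_aP_a$.
Split the Maurer--Cartan form into its parts in $\fp$ and $\fh$:
\[
e^{-y}de^y=\theta+\cA,\qquad
\theta=\theta_aP_a=\frac{\sinh\ad y}{\ad y}\,dy,\qquad
\cA=\frac{1-\cosh\ad y}{\ad y}\,dy .
\]
The matrix $(\sinh\ad y)/\ad y$ on $\fp$ is symmetric and fixes $y$. Hence
$g=\theta_a\theta_a$ and $\cA$ are formal data. By the
Poincar\'e--Birkhoff--Witt theorem, a section $\varphi$ determines a unique
$\KK$-linear map $\tilde\varphi:U(\fg)\to\UU$ with
\begin{equation}
\tilde\varphi(e^y)=\varphi(y),\qquad\tilde\varphi(uL_i)=-L_i\tilde\varphi(u).
\label{equiv}
\end{equation}

\begin{proposition}\label{model}
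The curvatures of these data are parallel. In the frame $\theta_a$ they are
\begin{equation}
R_{abcd}=D_{iab}D_{icd},\qquad\Omega_{ab}=D_{iab}L_i,
\label{subst}
\end{equation}
and for every section $\varphi$
\begin{equation}
(\nabla_{a_1}\cdots\nabla_{a_l}\varphi)(y)=\tilde\varphi(e^yP_{a_1}\cdots P_{a_l}).
\label{nabla}
\end{equation}
\end{proposition}

\begin{proof}
The Maurer--Cartan equation gives
\[
d\theta_a+D(\cA)_{ab}\wedge\theta_b=0,\qquad
d\cA+\cA\wedge\cA=\tfrac12D_{iab}L_i\,\theta_a\wedge\theta_b .
\]
So $D(\cA)$ is the Levi-Civita connection, and (\ref{subst}) holds. These
tensors are constant and $\fh$-invariant, hence parallel. For $u\in U(\fg)$,
(\ref{equiv}) gives
\[
d\tilde\varphi(e^yu)+\cA\,\tilde\varphi(e^yu)-\tilde\varphi(e^y[\cA,u])
=\theta_a\,\tilde\varphi(e^yP_au).
\]
For $u=P_{a_1}\cdots P_{a_l}$ the left side is the covariant differential of the
tensor $\tilde\varphi(e^yu)$. So (\ref{nabla}) follows by induction.
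\end{proof}

Thus every invariant that does not involve $Q$ has a value in every model,
for every $\xi\in\KK^n$. It is obtained by dropping the derivative terms and
substituting (\ref{subst}).

\subsection{Graphs}

A \emph{graph} is a formal complete contraction of factors $D_{iab}$,
$F_{ijk}$, $\xi_a$ and $L_i$, where the factors $L$ are ordered and $D$, $F$ have
the antisymmetries stated above. The factors are the vertices. The contracted
pairs of indices are the edges, which are of type $\fp$ or $\fh$. We call a
graph \emph{anchored} if each $F$-vertex and each $L$-vertex is joined to some
$D$-vertex by a path of $\fh$-edges.

A \emph{Jacobi relation} is a complete contraction of the left side of
(\ref{J1}), (\ref{J2}) or (\ref{J3}) with further factors. In a non-zero Jacobi
relation either all terms are anchored or none is. Indeed, in each term of
(\ref{J1}) both indices $i,j$ lead to a $D$-vertex, in each term of (\ref{J2})
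the four free indices are joined to each other, and the terms of (\ref{J3})
have the same $\fh$-edges. A \emph{commutation relation} is obtained from an
anchored graph by replacing two adjacent factors $L_iL_j$ with
$L_iL_j-L_jL_i-F_{ijk}L_k$. Its three terms are anchored.

A \emph{reduction} replaces $F_{ijk}D_{kab}$ with $[D_i,D_j]_{ab}$. An anchored
graph with an $F$-vertex admits a reduction, and the two resulting graphs are
anchored. In an anchored graph with no $F$-vertex every $\fh$-edge joins $D$ to
$D$ or $D$ to $L$, so that (\ref{subst}) turns it into a monomial in $\Rm$,
$\Omega$ and $\xi$. Successive reductions therefore turn an anchored graph
$\Gamma$ into an invariant $W(\Gamma)$, which has the same value as $\Gamma$ in
every model.

\begin{proposition}\label{weight}
The congruence class of $W(\Gamma)$ does not depend on the choice of
reductions. The linear extension of $W$ sends anchored Jacobi relations and
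commutation relations to the zero class.
\end{proposition}

\begin{proof}
Consider the tensor
\[
N_{k\,abcd}=[D_k,D_i]_{ab}D_{icd}+D_{iab}[D_k,D_i]_{cd},
\]
that is, $N_k=D_k\cdot\Rm$. We prove the following statements together, by
induction on the number $f$ of $F$-vertices.
\begin{itemize}
\item[(i)] The class of $W(\Gamma)$ is well defined.
\item[(ii)] $W$ sends every anchored complete contraction of $N$ with further
factors to zero.
\end{itemize}

For (i), there is nothing to prove if $f=0$. Otherwise compare two choices of
the first reduction; later choices do not matter, by induction. If the two
reductions remove different $F$-vertices, they use different $D$-vertices,
since a $D$-vertex has only one $\fh$-edge. They commute, and both results have
the class obtained by performing the two in succession. If they remove the same
vertex, the graph contains $F_{ijk}D_{iab}D_{jcd}$. The two results contain
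$D_{iab}[D_k,D_i]_{cd}$ and $[D_j,D_k]_{ab}D_{jcd}$ in its place. Their
difference is $N_{k\,abcd}$, and (ii) for $f-1$ applies.

For (ii), look at the vertex with which the index $k$ of $N$ is contracted. If
it is a $D$-vertex or an $L$-vertex, no reduction affects this vertex or the
three vertices of $N$. Reducing all terms in the same way, we obtain
contractions of $Z\cdot\Rm$ with $Z$ as in Proposition~\ref{ricci}. These are
congruent to zero. If the vertex is $F_{jlk}$, then by (i) we may first reduce
along the edge $k$. This gives
\[
[D_j,D_l]\cdot\Rm=D_j\cdot N_l-D_l\cdot N_j,
\]
and (ii) for $f-1$ applies. The induction is complete.

The relations (\ref{J1}) are sent to zero by (i). In a relation (\ref{J3}) we
reduce the three terms in the same way and obtain contractions of the first
Bianchi identity. In a relation (\ref{J2}) we remove, as long as possible,
$F$-vertices other than the two displayed ones. Since the graphs are anchored,
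one of the four free indices is then contracted with a $D$-vertex. The left
side of (\ref{J2}) is totally antisymmetric, so we may take this index to be
$r$. Two more reductions give the cyclic sum of $[[D_i,D_j],D_k]$, which is
zero.

In a commutation relation we first remove all $F$-vertices of the original
graph, in the three terms simultaneously. The indices $i,j$ are then
contracted with factors $D_{iab}$ and $D_{jcd}$. The first two terms give
$[\Omega_{ab},\Omega_{cd}]$. The subtracted term reduces to
\[
D_{iab}[D_k,D_i]_{cd}L_k=\Omega_{ce}R_{edab}-R_{ceab}\Omega_{ed},
\]
and (\ref{comm}) finishes the proof.
\end{proof}

\begin{theorem}\label{transfer}
An invariant that does not involve $Q$ is congruent to zero if and only if it
vanishes in every model.
\end{theorem}

\begin{proof}
Necessity follows from Section~\ref{formal} and Proposition~\ref{model}.
Conversely, let $\Pi$ vanish in all models. Drop its derivative terms and
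substitute (\ref{subst}). We obtain a combination $\Gamma$ of anchored graphs
with $W(\Gamma)\equiv\Pi$. By induction on the number of $L$-vertices, $\Gamma$
is equal, modulo commutation relations, to $\sigma(\Gamma')$. Here $\Gamma'$ is
a combination of anchored graphs with unordered $L$-vertices, and $\sigma$ is
the average over their orderings. Then $W(\sigma(\Gamma'))\equiv\Pi$, and
$\sigma(\Gamma')$ vanishes in all models.

Let $v$ bound the number of vertices in $\Gamma'$, and take $n,m\ge2v$. Let
$\KK$ be the polynomial algebra in the components of $D$, $F$ and $\xi$, divided
by the ideal generated by (\ref{J1})--(\ref{J3}). It carries a tautological
model. The symmetrization $S(\fh)\to U(\fh)$ is injective. Hence $\Gamma'$,
regarded as a polynomial in commuting variables $D,F,\xi,L$, has the form
\begin{equation}
\Gamma'=\sum_{\nu=1}^3\langle\mathcal J_\nu,T_\nu\rangle .
\label{ideal}
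\end{equation}
Here $\mathcal J_\nu$ are the left sides of (\ref{J1})--(\ref{J3}), and $T_\nu$
are tensors of the same types with polynomial components. Since the
$\mathcal J_\nu$ are homogeneous quadratic, we may assume $\deg T_\nu\le v-2$.

By averaging over $O(n)\times O(m)$ we make the $T_\nu$ equivariant. By the
first fundamental theorem of invariant theory \cite{weyl}, the right side of
(\ref{ideal}) is then a combination of Jacobi relations. All graphs involved
have fewer than $2v$ edges. By the second fundamental theorem, the complete
pairings of $2e$ indices are linearly independent in dimension at least $e$. So
(\ref{ideal}) is an identity between formal combinations of graphs. Keeping
only its anchored terms, we express $\Gamma'$ through anchored Jacobi
relations. Proposition~\ref{weight} now gives $W(\sigma(\Gamma'))\equiv0$.
\end{proof}

The models in this theorem cannot be replaced by symmetric spaces.

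\begin{proposition}\label{vogel}
There is an invariant $\Pi$, polynomial in the Riemann tensor, that vanishes on
all Riemannian locally symmetric spaces and is not congruent to zero.
\end{proposition}

\begin{proof}
Vogel \cite{vogel} (see also \cite[Section 1.1]{patureau}) found a combination
$\Gamma$ of connected graphs, each built from $32$ factors $F$, that vanishes on
every complex simple Lie algebra and is not a combination of relations
(\ref{J2}). Connected graphs are additive under orthogonal direct sums, so
$\Gamma$ vanishes on all reductive algebras with a non-degenerate invariant
form.

Evaluate $\Gamma$ on the algebra $\fg$ of a model, and split each edge into its
parts of type $\fp$ and $\fh$. In a non-zero term an even number of
$\fp$-edges meet at each vertex. Thus for each graph the terms correspond to
its $2^{17}$ cycles modulo $2$. The empty cycle gives $\Gamma(\fh)$. All other
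terms are anchored, by connectedness. Applying $W$ to their sum we get an
invariant $\Pi$ whose value in every model is $\Gamma(\fg)-\Gamma(\fh)$. For a
Riemannian symmetric space both algebras are reductive, so $\Pi=0$.

Now let $\KK$ be the polynomial algebra in the $F_{ijk}$ modulo (\ref{J2}), and
take $n=m$ and $D_{iab}=F_{iba}$. This is a model in which all cycles contribute
equally, so $\Pi=(2^{17}-1)\Gamma(\fh)$. For large $m$ this is not zero.
Otherwise the argument following (\ref{ideal}) would express $\Gamma$ through
relations (\ref{J2}). Hence $\Pi\not\equiv0$.
\end{proof}

%=================================================================
\section{Heat Semigroup}

\subsection{An Operator on the Orthogonal Group}

We regard functions near the identity of $SO(n)$ as formal power series in
$\omega=\log h\in\so(n)$. For $Z\in\so(n)$ let
\[
(X_Zf)(h)=\frac{d}{ds}f(he^{sZ})\Big|_{s=0},
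\]
and define $X_{ab}=-X_{ba}$ by $X_Z=\frac12Z_{ab}X_{ab}$. Fix a point $x\in M$
and put
\begin{equation}
\cH=\tfrac14R_{abcd}X_{ab}X_{cd}+\Omega_{ab}X_{ab},\qquad
\av{f}=\big(e^{t\cH}f\big)\big|_{\omega=0}.
\label{H}
\end{equation}
The curvatures are taken at $x$, so they are constants on the group, and
$\Omega_{ab}$ acts by left multiplication. If $f$ vanishes to order $d$, then
$\av{f}=O(t^{d/2})$. For a formal series in Euclidean variables $\kappa_A$ we
denote the Gaussian average by
\[
\langle f\rangle_t=\exp(t\,\partial_A\partial_A)f\big|_{\kappa=0}.
\]
All series in $t$ are formal.

\begin{proposition}\label{duflo}
Let $\mathfrak k$ be a Lie algebra over $\KK$ with a finite basis $e_A$ and
totally antisymmetric structure constants $C_{ABC}$. For $\kappa=\kappa_Ae_A$ put
\[
j_{\mathfrak k}(\kappa)=\det\frac{\sinh(\ad\kappa/2)}{\ad\kappa/2},\qquad
c_{\mathfrak k}=\frac1{24}C_{ABC}C_{ABC}.
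\]
Then in $U(\mathfrak k)[[t]]$
\begin{equation}
\exp(te_Ae_A)=e^{tc_{\mathfrak k}}
\big\langle j_{\mathfrak k}^{1/2}(\kappa)\,e^\kappa\big\rangle_t .
\label{wheel}
\end{equation}
\end{proposition}

\begin{proof}
For $q\in S(\mathfrak k)$ let
$\Upsilon(q)=q(\partial_\kappa)\big[j_{\mathfrak k}^{1/2}e^\kappa\big]_{\kappa=0}$
be the Duflo map. The Wheeling Theorem \cite{blt} states that $\Upsilon$ is
multiplicative on elements given by uni-trivalent diagrams, and that this holds
already for the diagrams, modulo antisymmetry, the Jacobi identity and the
relation $[e_A,e_B]=C_{ABC}e_C$. It therefore holds over $\KK$. Let $q$ be the
sum of the squares of the basis elements, which is given by a single edge. Since
$j_{\mathfrak k}^{1/2}=1+\frac1{48}\tr(\ad\kappa)^2+\cdots$, we have
$\Upsilon(q)=e_Ae_A-c_{\mathfrak k}$. The identity
$\Upsilon(e^{tq})=e^{t\Upsilon(q)}$ is (\ref{wheel}).
\end{proof}

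The next identity eliminates the holonomy algebra.

\begin{proposition}\label{elim}
In every model, for every $\UU$-valued formal series $f(\omega)$,
\begin{equation}
e^{t(c_\fh-L_iL_i)}\big\langle j_\fh^{1/2}(\eta)\,e^\eta f(D(\eta))\big\rangle_t
=\av{f}.
\label{elimeq}
\end{equation}
\end{proposition}

\begin{proof}
Apply the coproduct of $U(\fh)$ to (\ref{wheel}) and multiply by the central
element $e^{-tL_iL_i}\otimes1$. This gives
\[
\exp t\,(2L_i\otimes L_i+1\otimes L_iL_i)
=\big(e^{t(c_\fh-L_iL_i)}\otimes1\big)
\big\langle j_\fh^{1/2}(\eta)\,e^\eta\otimes e^\eta\big\rangle_t .
\]
Let the first tensor factor act on $f$ by left multiplication, and the second
through the representation $L_i\mapsto X_{D_i}$. By (\ref{subst}) the left side
acts as $e^{t\cH}$. Evaluation at $\omega=0$ gives (\ref{elimeq}).
\end{proof}

\subsection{Averaging over Helices}

For $p\in T_xM$ and $\omega\in\so(n)$ consider the curve that starts at $x$ and
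has velocity $p(s)=e^{-s\omega}p$, $0\le s\le1$, in a frame parallel along the
curve. Take the value of a section $\varphi$ at the endpoint and transport it
back along the curve. Repeated integration shows that the Taylor series of the
result is
\begin{equation}
\varphi[p,\omega]=\sum_{l=0}^\infty\ \int\limits_{0<s_1<\dots<s_l<1}
ds\;p_{a_1}(s_1)\cdots p_{a_l}(s_l)\,
(\nabla_{a_1}\cdots\nabla_{a_l}\varphi)(x).
\label{helix}
\end{equation}
By its geometric meaning it satisfies
\begin{equation}
(f\varphi)[p,\omega]=f[p,\omega]\,\varphi[p,\omega]
\label{mult}
\end{equation}
for scalar functions $f$. By Section~\ref{formal} this holds also for formal
data.

Define $\alpha:\so(n)\to\RR^n$ and $\beta:\RR^n\to\so(n)$ by $\alpha Z=Zp$ and
$(\beta v)_{ab}=R_{abcd}p_cv_d$. Put
\begin{equation}
C=\begin{pmatrix}\omega&\alpha\\ \beta&\ad\omega\end{pmatrix},\qquad
J(p,\omega)=\det\frac{\sinh(C/2)}{C/2}\Big/
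\det{}_{\so(n)}\frac{\sinh(\ad\omega/2)}{\ad\omega/2}.
\label{J}
\end{equation}

\begin{proposition}\label{jacobian}
The homogeneous parts of $J$ are combinations of complete contractions of
$\Rm$, $p$ and $\omega$, with coefficients independent of $n$. We have
$J(0,\omega)=\hat A(\omega)^{-2}$, and in every model
\begin{equation}
j_\fg(p-\eta)=j_\fh(\eta)\,J(p,D(\eta)),\qquad p\in\fp,\quad\eta\in\fh .
\label{jsplit}
\end{equation}
\end{proposition}

\begin{proof}
The series $\log J$ is a linear combination of the differences
$\tr C^l-\tr(\ad\omega)^l$, $l\ge2$. Expand $\tr C^l$ in blocks. The term that
stays in the second block cancels. Every other term is, after a cyclic
permutation, the trace over $\RR^n$ of a product of matrices $\omega$ and
$\alpha(\ad\omega)^r\beta$. This proves the first statement. The second is
immediate from (\ref{J}).

By (\ref{bracket}), the blocks of $\ad(\eta-p)$ on $\fp\oplus\fh$ are $D(\eta)$,
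$\alpha'$, $\beta'$ and $\ad\eta$, where $\alpha'=\alpha\circ D$ and
$D\circ\beta'=\beta$. Since $D$ is a homomorphism,
$\alpha'(\ad\eta)^r\beta'=\alpha(\ad D(\eta))^r\beta$. So the same expansion
gives $\log j_\fg(\eta-p)-\log j_\fh(\eta)=\log J(p,D(\eta))$. Finally, $j_\fg$
is even.
\end{proof}

We define a formal series of differential operators on $M$ by
\begin{equation}
(S(t)\varphi)(x)=e^{tR/8}
\av{\big\langle J^{1/2}(p,\omega)\,\varphi[p,\omega]\big\rangle_t},
\label{S}
\end{equation}
where the Gaussian average is over $p$. Note that $X_{Z_1}\cdots X_{Z_l}f$ at
the identity is the coefficient of $s_1\cdots s_l$ in
$f(e^{s_1Z_1}\cdots e^{s_lZ_l})$. Hence each coefficient of $S(t)\varphi$ is a
universal combination of contractions of $\Rm$, $\Omega$ and a derivative of
$\varphi$. Two such operators are called congruent if their difference is a
combination of contractions that contain a differentiated \emph{curvature}
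factor.

\begin{theorem}\label{semigroup}
On every manifold and for every bundle, $\exp(t\Delta)\equiv S(t)$. In a model,
$(e^{t\Delta}\varphi)(0)=(S(t)\varphi)(0)$ for all sections $\varphi$.
\end{theorem}

\begin{proof}
We start with a model. The element $P_aP_a+L_iL_i$ is central in $U(\fg)$. By
(\ref{nabla}), (\ref{equiv}) and Proposition~\ref{duflo},
\[
(e^{t\Delta}\varphi)(0)=\tilde\varphi\big(e^{tP_aP_a}\big)
=e^{t(c_\fg-L_iL_i)}
\big\langle j_\fg^{1/2}(p-\eta)\,\tilde\varphi(e^{p-\eta})\big\rangle_t,
\]
with the average over both $p$ and $\eta$. The element
$u(s)=e^{s(p-\eta)}e^{s\eta}$ satisfies $u'(s)=u(s)\,e^{-sD(\eta)}p$. Iterating
this equation and using (\ref{nabla}), we get
\[
\tilde\varphi(e^{p-\eta})=e^\eta\,\tilde\varphi(u(1))=e^\eta\,\varphi[p,D(\eta)].
\]
Also $c_\fg-c_\fh=\frac3{24}D_{iab}D_{iab}=\frac18R$. Now (\ref{jsplit}) and
Proposition~\ref{elim} give the second statement.

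On a general manifold, use the Ricci identities to express the coefficient of
$t^k$ in $(e^{t\Delta}-S(t))\varphi$ through the symmetrized derivatives
$\nabla_{(a_1}\cdots\nabla_{a_l)}\varphi$. Replace these by
$\xi_{a_1}\cdots\xi_{a_l}$. The result is an invariant, equal to the value at the
origin on the section $e^{\xi_ay_a}\II$ in normal coordinates and radial gauge.
It vanishes in all models, so by Theorem~\ref{transfer} it is a combination of
derivative terms. Putting the symmetrized derivatives back proves the first
statement.
\end{proof}

\noindent{\bf Remark.} The theorem also organizes the remainder. The operator
$V(t)=(\Delta-\partial_t)S(t)$ is congruent to zero, and $S(0)=1$. With
$(S*V)(t)=\int_0^tS(t-s)V(s)\,ds$, Duhamel's formula gives the exact identity
of formal series
\begin{equation}
\exp(t\Delta)=S+S*V+S*V*V+\cdots .
\label{volterra}
\end{equation}
The term with $N$ factors $V$ is a sum of contractions with at least $N$
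differentiated curvature factors.

%=================================================================
\section{Heat Kernel}

\subsection{Heat Kernel Diagonal and Heat Trace}

We recover the diagonal from the action of the semigroup on powers of the
distance, following Polterovich \cite{polterovich} and Weingart
\cite{weingart}. Let $(z)_s=z(z+1)\cdots(z+s-1)$. Suppose that a sequence of
series $\mu_s(t)$, $s=0,1,2,\dots$, has the form
\[
\mu_s(t)=(4t)^s\,(n/2)_s\sum_{k=0}^\infty t^kq_k(s)
\]
with polynomials $q_k$. Then we put $\Ev\mu=\sum_kt^kq_k(-n/2)$.

\begin{proposition}\label{moments}
For all formal data the following hold.
\begin{enumerate}
\item Let $f(p,\omega)$ be a $\UU$-valued series, and let
$z(p,\omega)=Y(\omega)p+O(p^2)$ be a $\KK^n$-valued series with $Y(0)=1$. If
$\mu_s=\av{\langle f\,|z|^{2s}\rangle_t}$, then
$\Ev\mu=\av{f(0,\omega)/\det Y(\omega)}$.
\item If $\mu_s=\big(e^{t\Delta}(|y|^{2s}\II)\big)(0)$, then
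$\Ev\mu=\sum_kt^ka_k$, where $Q=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $|z|^2=|p|^2+\rho$, so that
$|z|^{2s}=\sum_l\binom sl|p|^{2s-2l}\rho^l$. Every monomial of $\rho$ has degree
at least two in $p$ and total degree at least three. Terms that are odd in $p$
have zero average. Let $\psi$ be the component of $f\rho^l$ of degree $2l+2r$ in
$p$ and degree $d$ in $\omega$. It is zero unless $r\ge0$ and $2r+d\ge l$. Let
$\bar\psi$ be its mean over the sphere $|p|=1$. By integration in polar
coordinates its contribution to $\mu_s$ is
\[
(4t)^s(n/2)_s\cdot\binom sl(4t)^r\,(s+n/2)_r\,\av{\bar\psi}.
\]
The factor after the dot is polynomial in $s$ and is $O(t^{r+d/2})$. So only
finitely many terms contribute to each $q_k$. At $s=-n/2$ the terms with $r>0$
vanish. The terms with $r=0$ are those of the binomial expansion of
$f(0,\omega)$ times the spherical mean of $|Yp|^{-n}$. For real $Y$ near the
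identity this mean equals $1/\det Y$, as one sees by computing the volume of
the ellipsoid $|Yp|\le1$. So the same holds for formal series, which proves the
first part.

On a closed Riemannian manifold, the expansion of the heat kernel near the
diagonal gives $\mu_s=\sum_lt^l\langle u_l(y)|y|^{2s}\rangle_t$, where the
series $u_l$ include the volume density and $u_l(0)=a_l$. The calculation above,
with $\rho=0$ and no $\omega$, shows that $\deg q_k\le k$ and $q_k(-n/2)=a_k$.
By Lagrange interpolation these statements are linear relations between $a_k$
and the quantities $\Delta^N(|y|^{2s}\II)(0)$. By Section~\ref{formal} they hold
for all formal data.
\end{proof}

We define polynomials $b_k$ in the undifferentiated $\Rm$, $\Omega$ and $Q$ by
\begin{equation}
\sum_{k=0}^\infty t^kb_k=e^{t\left(\frac18R+Q\right)}\,
\big(e^{t\cH}\hat A\big)\big|_{\omega=0},
\label{b}
\end{equation}
with $\hat A$ and $\cH$ given by (\ref{Ahat}) and (\ref{H}).

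\begin{theorem}\label{main}
For every $k$ we have $a_k\equiv b_k$. That is, for every metric of any
signature, every connection and every potential, $a_k-b_k$ is a universal
linear combination of monomials of weight $2k$, each of which contains a
covariant derivative of $\Rm$, $\Omega$ or $Q$. In particular, $a_k=b_k$ on
every pseudo-Riemannian locally symmetric space when $\Omega$ and $Q$ are
parallel.
\end{theorem}

\begin{proof}
First let $Q=0$. In a model, apply Theorem~\ref{semigroup} to
$\varphi=|y|^{2s}\II$. By (\ref{mult}),
$\varphi[p,\omega]=|z|^{2s}\,\II[p,\omega]$ with $z_a=y_a[p,\omega]$. By
(\ref{helix}),
\[
\II[0,\omega]=\II,\qquad z=Y(\omega)p+O(p^2),\qquad
Y(\omega)=\frac{1-e^{-\omega}}{\omega}.
\]
Since $\omega$ is traceless, $\det Y=\hat A^{-2}$. Both parts of
Proposition~\ref{moments}, together with Proposition~\ref{jacobian}, give
\[
\sum_kt^ka_k=e^{tR/8}\av{J^{1/2}(0,\omega)/\det Y(\omega)}=e^{tR/8}\av{\hat A}.
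\]
Thus the invariant $a_k-b_k$ vanishes in every model, and $a_k\equiv b_k$ by
Theorem~\ref{transfer}.

For general $Q$, (\ref{comm}) allows us to write $a_k\equiv\sum_lQ^l\Pi_{kl}$,
where the $\Pi_{kl}$ do not involve $Q$. Specialize to $Q=\lambda\II$ with a
constant $\lambda$. The heat kernel is then $e^{t\lambda}$ times that of
$\Delta$. Each derivative term becomes either zero or a power of $\lambda$ times
a derivative term. Comparing powers of $\lambda$ gives
$\Pi_{kl}\equiv a_{k-l}|_{Q=0}/l!$, as required. Other signatures are covered by
Section~\ref{formal}.
\end{proof}

On a Riemannian symmetric space, (\ref{elimeq}) with $f=\hat A$ turns (\ref{b})
into Avramidi's formula (\ref{old}) with $\mathcal B=0$, because
$c_\fh=R_H/6$. An Abelian field on the flat factor adds to $\cH$ the commuting
vector field $X_{2\mathcal B}$, which produces the factor $\hat A(2t\mathcal B)$.
In indefinite signature the theorem also covers non-reductive holonomy, where
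no such splitting is available.

After integration the error is of second order. Let
$A_k=\int_M\tr_{\cV}a_k$ be the coefficients of the heat trace, and let $\cK$
denote the triple $(\Rm,\Omega,Q)$.

\begin{theorem}\label{trace}
Let $M$ be a closed Riemannian manifold and let the connection on $\cV$ be
unitary. Then
\begin{equation}
\left|A_k-\int_M\tr_{\cV}b_k\right|\le
C\sum_{l=1}^{k-2}\|\cK\|_{L^\infty}^{\,k-2-l}\,\|\nabla^l\cK\|_{L^2}^2,
\label{estimate}
\end{equation}
where $C$ depends only on $k$, $n$ and the rank of $\cV$.
\end{theorem}

\begin{proof}
A derivative term of weight $2k$ has $2l\ge2$ derivatives and $k-l$ factors. If
there is one factor, its trace is a divergence and integrates to zero.
Otherwise $l\le k-2$. If some factor has more than $l$ derivatives, integrate
by parts until it has $l$. Then every factor has at most $l$ derivatives. Apply
H\"older's inequality and the interpolation inequality
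\[
\|\nabla^j\cK\|_{L^{2l/j}}\le
C(n,l)\,\|\cK\|_{L^\infty}^{1-j/l}\,\|\nabla^l\cK\|_{L^2}^{j/l},
\qquad0\le j\le l .
\]
This is \cite[Corollary 12.6]{hamilton}; its proof, by integration by parts,
applies to any bundle with a metric connection. The orders $j$ of the factors
add up to $2l$, which gives (\ref{estimate}).
\end{proof}

\subsection{Heat Kernel Asymptotics}

All derivatives in (\ref{b}) can be computed explicitly. For a cycle
$\gamma=(i_1\dots i_r)$ of distinct integers, let $|\gamma|=r$, and let
$a(\gamma)$ be the number of its ascents $i_\nu<i_{\nu+1}$, where
$i_{r+1}=i_1$. Put $\tr Z_\gamma=\tr(Z_{i_1}\cdots Z_{i_r})$ and
\begin{equation}
w(r,a)=\frac12\int_0^1\binom{z+a-1}{r}\,dz .
\label{w}
\end{equation}

\begin{theorem}\label{perm}
For $Z_1,\dots,Z_l\in\so(n)$,
\begin{equation}
X_{Z_1}\cdots X_{Z_l}\hat A\,\big|_{\omega=0}
=\sum_\pi\ \prod_{\gamma}w\big(|\gamma|,a(\gamma)\big)\,\tr Z_\gamma,
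\label{permsum}
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,l\}$ without fixed points
and $\gamma$ runs over the cycles of $\pi$.
\end{theorem}

\begin{proof}
Work modulo $s_1^2,\dots,s_l^2$ and put $h=(1+s_1Z_1)\cdots(1+s_lZ_l)$. Then
$\tr h^z$ is a polynomial in $z$, and
\[
\log\hat A(\log h)=\phi(\partial_z)\tr h^z\big|_{z=0},\qquad
\phi(x)=\frac12\log\frac{x/2}{\sinh(x/2)}.
\]
Let $z$ be a positive integer and let $\gamma$ have length $r\ge2$ and $a$
ascents. To obtain the term $s_{i_1}\cdots s_{i_r}\tr Z_\gamma$ we first choose
the copy of $h$ that supplies $Z_{i_1}$. Then we choose how many boundaries
between copies are crossed at each of the $r$ steps of the cycle. These numbers
are non-negative, are positive at the $r-a$ descents, and add up to $z$. So the
coefficient of this term is $z\binom{z+a-1}{r-1}$. Cycles of length one
contribute nothing, since $\tr Z_i=0$.

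Let $B(z)=\binom{z+a-1}{r}$. The coefficient just found is
$z\,(e^{\partial_z}-1)B(z)$. Applying $\phi(\partial_z)$ at $z=0$ gives
$\phi'(\partial_z)(e^{\partial_z}-1)B(0)$. Since
\[
\phi'(x)(e^x-1)=\frac12\left(\frac{e^x-1}{x}-\frac{e^x+1}{2}\right),
\]
this equals $\frac12\int_0^1B\,dz-\frac14(B(0)+B(1))$. As $1\le a\le r-1$, we
have $B(0)=B(1)=0$, and we obtain $w(r,a)$. Exponentiate and take the
coefficient of $s_1\cdots s_l$.
\end{proof}

Any Riemann tensor can be written as $R_{abcd}=D_{iab}D_{icd}$ with complex
antisymmetric matrices $D_i$, which need not span a Lie algebra. Then
$\cH=X_{D_i}X_{D_i}+X_{2\Omega}$. So (\ref{permsum}) gives every $b_k$ as a
finite sum of contractions of the curvature with explicit rational
coefficients. The endomorphisms $\Omega$ are multiplied in the order in which
they occur in the power of $\cH$.

\subsubsection{Calculation of the Coefficients $b_1$, $b_2$ and $b_3$}

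Let $Q=0$. For $a=1,\dots,r-1$ the weights that we need are
\begin{gather*}
w(2,1)=-\tfrac1{24},\qquad w(3,a)=\tfrac1{48}(1,-1),\qquad
w(4,a)=\tfrac1{1440}(-19,11,-19),\\
w(6,a)=\tfrac1{120960}(-863,271,-191,271,-863).
\end{gather*}
We use $D_iD_i=-\Ric$ and the Bianchi identity in the form
$(D_iZD_i)_{ab}=-\frac12R_{abcd}Z_{cd}$ for antisymmetric $Z$. They give
$b_1=\frac18R+\frac1{24}R=\frac16R$ and
\begin{equation}
b_2=\tfrac12b_1^2+c_2,\qquad
c_2=\tfrac1{180}\big(|\Rm|^2-|\Ric|^2\big)+\tfrac1{12}\Omega_{ab}\Omega_{ab}.
\label{b2}
\end{equation}
The known values \cite{gilkey95} are $a_1=b_1$ and $a_2=b_2+\frac1{30}\Delta R$.

The third order is the first in which the Ricci identities matter. Put
\begin{gather*}
I_1=R_{ab}R_{bc}R_{ca},\qquad I_2=R_{ab}R_{cd}R_{acbd},\qquad
I_3=R_{ab}R_{acde}R_{bcde},\\
I_4=R_{abcd}R_{cdef}R_{efab},\qquad I_5=R_{abcd}R_{aecf}R_{bedf},\\
K_1=\Omega_{ab}\Omega_{bc}\Omega_{ca},\qquad
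K_2=R_{abcd}\Omega_{ab}\Omega_{cd},\qquad K_3=R_{ab}\Omega_{ac}\Omega_{bc}.
\end{gather*}
Consider the connected contractions in (\ref{permsum}) for the matrices
$D_i,D_i,D_j,D_j,D_k,D_k$. The cycle types $(2,2,2)$, $(2,4)$ and $(3,3)$
contribute, respectively,
\[
\tfrac1{1728}I_4,\qquad-\tfrac1{180}I_3+\tfrac{11}{2880}I_4,\qquad
\tfrac1{144}I_5 .
\]
The $120$ cycles of length six are distributed as follows.
\[
\begin{array}{c|c|c}
\text{cyclic word}&\text{trace}&\text{number of cycles with }a=1,\dots,5\\ \hline
iijjkk&-I_1&1,\ 4,\ 6,\ 4,\ 1\\
iijkkj&-I_2&0,\ 6,\ 12,\ 6,\ 0\\
iijkjk&-I_3/2&0,\ 12,\ 24,\ 12,\ 0\\
ijikjk&-I_4/4&0,\ 0,\ 24,\ 0,\ 0\\
ijkijk&I_5-I_4/4&0,\ 4,\ 0,\ 4,\ 0
\end{array}
\]
They contribute $\frac1{120960}(704I_1-960I_2-960I_3+604I_4+2168I_5)$. Each of the
three terms of $\cH^3$ that are quadratic in $\Omega$ has the connected part
$\frac2{45}(K_2-K_3)$. The cubic term gives $-\frac13K_1$. The terms linear in
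$\Omega$ vanish, because every two-tensor quadratic in $\Rm$ is symmetric.
Adding up and dividing by $3!$, we get $b_3=\frac16b_1^3+b_1c_2+c_3$ with
\begin{equation}
c_3=\frac{44I_1-60I_2-102I_3+71I_4+188I_5}{9\cdot7!}
-\frac{K_1}{18}+\frac{K_2-K_3}{45}.
\label{c3}
\end{equation}

Put $\Omega_b=\nabla_a\Omega_{ab}$ and $T=\nabla_cR_{ab}\nabla_bR_{ac}$. In our
sign convention, Gilkey's formula \cite{gilkey75,vassilevich} says that
$a_3-\frac16b_1^3-b_1c_2$ has the same fiber trace as
\begin{align}
&\frac1{7!}\Big(18\Delta^2R+17|\nabla R|^2-2|\nabla\Ric|^2-4T+9|\nabla\Rm|^2
+28R\Delta R\nonumber\\
&\qquad-8R_{ab}\Delta R_{ab}+24R_{ab}\nabla_c\nabla_bR_{ac}
+12R_{abcd}\Delta R_{abcd}\nonumber\\
&\qquad-\tfrac{208}9I_1+\tfrac{64}3I_2-\tfrac{16}3I_3+\tfrac{44}9I_4
+\tfrac{80}9I_5\Big)\nonumber\\
&+\frac1{360}\Big(8\nabla_c\Omega_{ab}\nabla_c\Omega_{ab}+2\Omega_b\Omega_b
+12\Omega_{ab}\Delta\Omega_{ab}-12K_1+6K_2-4K_3\Big).
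\label{gilkey}
\end{align}
Its cubic terms exceed (\ref{c3}) by
\[
\frac{-28(I_1-I_2)+3(2I_3-I_4-4I_5)}{7!}+\frac{4K_1-K_2+2K_3}{180}.
\]
This agrees with Theorem~\ref{main}, since by the Ricci identities
\begin{align}
I_1-I_2&=R_{ab}[\nabla_c,\nabla_b]R_{ac},\nonumber\\
2I_3-I_4-4I_5&=2R_{abcd}[\nabla_e,\nabla_a]R_{ebcd},\label{lich}\\
\tr_{\cV}(4K_1-K_2+2K_3)&=2\tr_{\cV}\Omega_{ab}[\nabla_c,\nabla_a]\Omega_{cb}.
\nonumber
\end{align}

\subsubsection{A Characterization of Symmetric Spaces}

\begin{theorem}\label{converse}
Let $M$ be a closed Riemannian manifold and let $Q=0$. The following are
equivalent.
\begin{enumerate}
\item $M$ is locally symmetric.
\item $a_k=b_k$ for all $k$ and all tensor bundles.
\item $a_2=b_2$ for functions, and $A_3=\int_M\tr_{\cV}b_3$ for functions and
for vector fields.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main} it suffices to show that the third condition implies the
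first. By integration by parts and the Bianchi identities, the three
expressions (\ref{lich}) have the same integrals as
\[
\tfrac14|\nabla R|^2-T,\qquad
4|\nabla\Ric|^2-4T-|\nabla\Rm|^2,\qquad
\tr_{\cV}\big(2\Omega_b\Omega_b-\nabla_c\Omega_{ab}\nabla_c\Omega_{ab}\big).
\]
Integrating the other terms of (\ref{gilkey}) by parts as well, we obtain
\begin{align}
A_3-\int_M\tr_{\cV}b_3={}&-\frac{\operatorname{rank}\cV}{840}
\int_M\Big(|\nabla\Rm|^2-3|\nabla\Ric|^2+2T+3|\nabla R|^2\Big)\nonumber\\
&-\frac1{60}\int_M\tr_{\cV}
\big(\nabla_c\Omega_{ab}\nabla_c\Omega_{ab}-\Omega_b\Omega_b\big).
\label{defect}
\end{align}
The condition $a_2=b_2$ means that $\Delta R=0$, so $\nabla R=0$. For functions,
(\ref{defect}) now gives
\[
\int_M\big(|\nabla\Rm|^2-3|\nabla\Ric|^2+2T\big)=0 .
\]
For $\cV=TM$ we have $\tr_{\cV}\Omega_b\Omega_b=2T-2|\nabla\Ric|^2$, and
(\ref{defect}) gives
\[
\int_M\big(|\nabla\Rm|^2-2|\nabla\Ric|^2+2T\big)=0 .
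\]
Subtracting, we find $\nabla\Ric=0$. Hence $T=0$ and $\nabla\Rm=0$.
\end{proof}

For functions on an Einstein manifold the right side of (\ref{defect}) is
$-\frac1{840}\|\nabla\Rm\|_{L^2}^2$. So the quadratic order of the error in
Theorem~\ref{trace} cannot be improved.

\subsection{Heat Kernel on Surfaces}

Let $M$ be any surface with Gauss curvature $K$, let $\cV$ be a line bundle with
$\Omega_{12}=iB$, and let $Q=0$. Neither $K$ nor $B$ has to be constant. In terms
of the angle $\vartheta=\omega_{12}$ we have
$\cH=K\partial_\vartheta^2+2iB\,\partial_\vartheta$. Therefore
\begin{equation}
\sum_kt^ka_k\equiv e^{tK/4}\exp\big(tK\partial_\vartheta^2\big)
\frac{\vartheta/2}{\sin(\vartheta/2)}\bigg|_{\vartheta=2itB}.
\end{equation}
For $K=0$ this is Schwinger's factor $tB/\sinh(tB)$. For $B=0$ it begins with
$1+\frac13tK+\frac1{15}t^2K^2+\frac4{315}t^3K^3$, in agreement with the classical
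expansions on $S^2$ and $H^2$.

\subsection{Index Theorem}

Since Theorem~\ref{main} needs no symmetry, it contains the local index theorem
\cite{bgv} on a general spin manifold. Let $\gamma_a$ be Dirac matrices with
$\gamma_a^2=1$, and let $\mathcal F$ be the curvature of a twisting bundle. The
square of the Dirac operator is $\Delta+Q$, where
\[
Q=-\tfrac14R+\tfrac12\mathcal F_{ab}\gamma_a\gamma_b,\qquad
\Omega_{ab}=\tfrac14R_{abcd}\gamma_c\gamma_d+\mathcal F_{ab}.
\]
A monomial of weight $2k$ has Clifford degree at most $2k$. This degree is
reached only by products of $k$ undifferentiated factors $\Omega$ and $Q$. So
neither $a_k-b_k$ nor the second-order part of $\cH$ contributes to it. In the
top degree the $\gamma_a$ may be replaced by the one-forms $e_a$, and then the
entries of $\Omega$ commute. Hence the component of $a_k$ of degree $2k$ is the
coefficient of $t^k$ in
\[
\hat A(t\,\mathsf R)\,e^{t\mathsf F},\qquad
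\mathsf R_{ab}=\tfrac12R_{abcd}\,e_c\wedge e_d,\qquad
\mathsf F=\tfrac12\mathcal F_{ab}\,e_a\wedge e_b .
\]
For even $n$ the supertrace sees only the component of degree $n$. It therefore
vanishes on $a_k$ for $k<n/2$, and gives the Atiyah--Singer integrand for
$k=n/2$.

%=================================================================
\section{Conclusion}

The generating function of \cite{avramidi96,avramidi07} was tied to Riemannian
symmetric spaces and to their holonomy algebras. We have replaced it by the
series (\ref{b}), whose coefficients are explicit polynomials in the curvature.
This series gives all heat kernel coefficients of every Laplace type operator
modulo derivative terms. By Proposition~\ref{vogel}, agreement on Riemannian
symmetric spaces alone would not imply this. By Theorem~\ref{converse}, on
closed Riemannian manifolds the congruence becomes an equality for all tensor
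bundles only in the locally symmetric case.

Our results concern the coefficients of the expansion. We make no claim about
its convergence or about exponentially small corrections. We have also not
summed the derivative terms in closed form. They are organized by
(\ref{volterra}), bounded by (\ref{estimate}), and computed in the third order by
(\ref{defect}). A formula comparable to (\ref{b}) for the terms with two
derivatives remains to be found.

%=================================================================
\end{document}
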